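\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\pr}{\mathbf{Pr}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{Stochastic Optimization with Oblivious Noise\\ via Cauchy Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Karmalkar, Park and Tzamos reduced stochastic optimization with oblivious noise to list-decodable mean estimation. In their model each stochastic gradient is corrupted by an independent vector $\xi$, about which we know only that $\pr[\xi=0]\ge\alpha$. Nearly all of their proof goes into estimating the translation between two noisy copies of $\xi$. We give a short proof of their theorem. Our one-dimensional estimator adds Cauchy noise to the two samples, sorts them, and returns a maximum of differences of order statistics. Its analysis uses one elementary inequality for the arctangent and the Dvoretzky--Kiefer--Wolfowitz inequality. For error $\eta\sigma$, where $\sigma^2$ bounds the variance of the stochastic gradient, the number of samples per gradient drops from $\tilde O(\eta^{-5}(O(1)/\alpha)^{2/\eta})$ to $\tilde O(\alpha^{-2}\eta^{-4})$. Thus noisy location estimation needs no exponential dependence on $1/\eta$, which answers a question of the same authors.
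\end{abstract}

\section{Introduction}

First-order methods for heavy-tailed problems usually assume that the gradient noise is centered and has a finite moment. Diakonikolas, Karmalkar, Park and Tzamos~\cite{DKPT} showed that one can tolerate an additional noise term with neither property, even if it corrupts almost every sample. The goal is to find an approximate stationary point of $f(x)=\E_\gamma[f(\gamma,x)]$, where $f:\R^d\to\R$ is smooth and has a global minimum, using the following oracle. All three definitions in this section are from~\cite{DKPT}.

\begin{definition}[Oblivious Noise Oracle]
On a query $x$, the oracle $\cO_{\alpha,\sigma,f}$ draws fresh independent $\gamma\sim Q$ and $\xi\sim D_\xi$ and returns $\nabla f(\gamma,x)+\xi$. The unknown distributions $Q$ and $D_\xi$ do not depend on $x$, and
\[
\pr[\xi=0]\ge\alpha,\qquad \E[\nabla f(\gamma,x)]=\nabla f(x),\qquad \E\norm{\nabla f(\gamma,x)-\nabla f(x)}^2\le\sigma^2 .
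\]
\end{definition}

If $\alpha\le1/2$, then $D_\xi$ can have several atoms, any of which could be the one at zero. The algorithm is therefore allowed several guesses.

\begin{definition}[List-Decodable Stochastic Optimization]
Given $\cO_{\alpha,\sigma,f}$, output a list of $s$ points, at least one of which satisfies $\norm{\nabla f(x)}\le\eps$.
\end{definition}

Let $\cD_\sigma$ be the class of distributions on $\R^d$ with $\E\norm{z-\E z}^2\le\sigma^2$.

\begin{definition}[List-Decodable Mean Estimation]
An $(\alpha,\beta,s)$-LDME algorithm for $\cD_\sigma$ receives samples of $z+\xi$, where the law of $z$ is in $\cD_\sigma$, $\xi$ is independent of $z$, and $\pr[\xi=0]\ge\alpha$. It outputs $s$ vectors, one of which is within distance $\beta$ of $\E z$. We write $m_{ME}$, $T_{ME}$ and $\delta_{ME}$ for its sample size, running time and failure probability.
\end{definition}

The main theorem of~\cite{DKPT} reduces the first problem to the second. It rests on an estimator for the difference between the gradients at two points. That estimator starts from a rough guess and refines it over several rounds. Each round searches exponentially many intervals for one whose boundary is crossed by little mass. This raises a question:
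\begin{center}
\emph{Can the difference of two gradients be read off in one step,\\ from polynomially many samples?}
\end{center}
We show that it can.

\subsection{Our Contributions}

We prove the main theorem of~\cite{DKPT} (Theorem~1.4 there) in the following form.

\begin{theorem}[List-Decodable Stochastic Optimization $\to$ LDME]\label{thm:main}
Let $\alpha,\eta,\delta\in(0,1)$, and let $\cA_{ME}$ be an $(\alpha,\beta,s)$-LDME algorithm for $\cD_\sigma$ with $\beta=O(\eta\sigma)$. Suppose that a learner $\cA_G$, whenever each of its queries $x$ is answered within distance $\beta+\eta\sigma$ of $\nabla f(x)$, finds in time $T_G$ a point with gradient norm at most $O(\eta\sigma)+\eps$. Then, for some
\[
m=O\big(\alpha^{-2}\eta^{-4}\log^3(2dT_G/\delta)\big),
\]
Algorithm~\ref{alg:main} makes at most $m_{ME}+2sT_Gm$ queries to $\cO_{\alpha,\sigma,f}$ and runs in time $T_{ME}+O(sT_G\,dm\log(dm))$. With probability at least $1-\delta_{ME}-\delta$ it returns a list $\cL$ of $s$ points with
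\[
\min_{x\in\cL}\norm{\nabla f(x)}\le O(\eta\sigma)+\eps .
\]
\end{theorem}

The list size is preserved, so whenever $\cA_{ME}$ returns a single vector, as it may for $\alpha$ close to $1$, we return a single point. The core of the proof is the next result, which strengthens Theorem~1.5 of~\cite{DKPT}.

\begin{theorem}[Noisy Location Estimation]\label{thm:loc}
Let $\alpha,\eta,\delta\in(0,1)$ and $t\in\R^d$. Let $\pr[\xi=0]\ge\alpha$, and let $z,z'$ be mean-zero vectors, independent of $\xi$, with possibly different laws in $\cD_\sigma$. Given
$m=O(\alpha^{-2}\eta^{-4}\log^3(2d/\delta))$
samples of each of $\xi+z+t$ and $\xi+z'$, Algorithm~\ref{alg:highd} runs in time $O(dm\log(dm))$ and, with probability at least $1-\delta$, returns $\hat t$ with $\norm{\hat t-t}\le\eta\sigma$.
\end{theorem}

In both theorems, $\alpha^{-2}\eta^{-4}$ replaces the quantity $\eta^{-5}(O(1)/\alpha)^{2/\eta}$ of~\cite{DKPT}, and it is smaller for all $\alpha,\eta\in(0,1)$. The conclusion of~\cite{DKPT} asks whether noisy location estimation requires exponential dependence on $1/\eta$. By Theorem~\ref{thm:loc}, it does not.

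Theorem~\ref{thm:main} displays some costs that the algorithm of~\cite{DKPT} also incurs but that its printed statement leaves out. These are the time $T_{ME}$, the extra $\delta$ and $\log T_G$ from a union bound over the gradient estimates, and the factor $s$ from running the learner once per candidate (Step~5 of NoisyGradDesc there). The printed bounds must be read per candidate: Appendix~\ref{app:s}, which is not needed for the proof, shows that the query bound is false otherwise.

To complete the equivalence, we also include the easy converse, with the argument of~\cite{DKPT}.

\begin{theorem}[LDME $\to$ List-Decodable Stochastic Optimization]\label{thm:converse}
An algorithm for list-decodable stochastic optimization with accuracy $\eps$, list size $s$, $m$ queries and time $T$ yields an $(\alpha,\eps,s)$-LDME algorithm for $\cD_\sigma$ with $m$ samples and time $O(T)$.
\end{theorem}

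\subsection{Related Work}

\paragraph{Optimization with Oblivious Noise}
The closest work is~\cite{DKPT}, and we know of no other proof of its main theorem. We keep its outer reduction: list-decode the gradient once, then transport the list by location estimation. We also keep its idea of working coordinate-wise in a random basis. We replace the location estimator and all of its analysis, and use none of that paper's lemmas. It obtains polynomial dependence on $1/\eta$ only under the extra assumption that $\xi$ has bounded variance. List-decodable mean estimation goes back to~\cite{CSV}.

\paragraph{Location Estimation}
Estimating a two-sample shift by inverting a Kolmogorov--Smirnov band is classical~\cite{RSL}, and the last step of our one-dimensional estimator is a bound of this type. The classical setting has two laws that are exact translates, which fails here. Adding noise on purpose is also a known device. Gupta, Lee, Price and Valiant~\cite{GLPV} add Gaussian noise before estimating the location of a known density. Puchkin, Gorbunov, Kutuzov and Gasnikov~\cite{PGKG} add it before taking a median of means of gradients, and bound the bias caused by an asymmetric part of the noise under assumptions on its density. Our contribution is to observe that \emph{Cauchy} noise controls all quantiles at once (Claim~\ref{claim:cauchy}), so that the classical estimator applies with no assumption on the tails of $\xi$.

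\paragraph{Random Rotations}
We use the randomized Hadamard transform of Ailon and Chazelle~\cite{AC}. It has been combined with coordinate-wise estimators before, for example in~\cite{SYKM,HLY}.

\subsection{Technical Overview}

\paragraph{Cauchy Smoothing.}
If $z=z'=0$, corresponding quantiles of the two distributions differ by exactly $t$. Noise of variance $\sigma^2$ can move a quantile by order $\sigma$ or more, which is too much. We show that after adding Cauchy noise of scale $R\ge8\sigma$, it moves \emph{every} quantile by at most $8\sigma^2/R$. The first-order effect of $z$ vanishes because $\E z=0$, and the second-order effect is bounded pointwise by a multiple of the Cauchy density. A Gaussian would not do: the tail of $z$ at $y$ can be of order $\sigma^2/y^2$, and the smoothing density must be at least this heavy. We take $R=\Theta(\sigma/\eta)$.

\paragraph{Noisy Location Estimation in 1-D.}
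Now any pair of corresponding quantiles determines $t$ up to $O(\eta\sigma)$, and it remains to find a pair that can be estimated well. The atom guarantees that one exists, since it gives the smoothed law a density of $\Omega(\alpha/R)$ near zero. We do not have to locate it. Offsetting the ranks makes every difference of order statistics a lower bound on $t$, up to $O(\eta\sigma)$. The bound at the atom is nearly tight, so we return the largest one.

\paragraph{Higher Dimensions and Optimization.}
A random rotation gives each coordinate variance $\tilde O(\sigma^2/d)$, and we estimate the coordinates separately. Applied to oracle answers at $x$ and at $0$, this yields $\nabla f(x)-\nabla f(0)$. One good guess for $\nabla f(0)$ then gives a good gradient at every point.

\section{Preliminaries}

\paragraph{Basic Notation}
We write $\norm{\cdot}$ for the Euclidean norm, and $\tilde O$ hides logarithmic factors. A standard Cauchy variable $\lambda$ satisfies $\pr[\lambda\le y]=\frac12+\frac1\pi\arctan y$. As in~\cite{DKPT}, algorithms know $\alpha$ and $\sigma>0$ and compute with real numbers. Drawing a Cauchy variable counts as one step.

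\paragraph{Facts}
The proof uses two classical inequalities.

\begin{fact}[Dvoretzky--Kiefer--Wolfowitz, with Massart's constant~\cite{Massart}]\label{fact:dkw}
If $X_1,\dots,X_m$ are i.i.d.\ real variables with distribution function $F$, then for every $k>0$,
\[
\pr\Big[\sup_y\big|\#\{i:X_i\le y\}-mF(y)\big|>k\Big]\le2e^{-2k^2/m}.
\]
\end{fact}

\begin{fact}[Hoeffding~\cite{Hoeffding}]\label{fact:hoeffding}
For independent uniform signs $\varepsilon_i$, a vector $c$ and $r>0$, we have $\pr[\sum_i\varepsilon_ic_i>r\norm c]\le e^{-r^2/2}$.
\end{fact}

\section{Location Estimation}

We treat one dimension first and then deduce Theorem~\ref{thm:loc}.

\begin{algorithm}[ht]
\caption{One-dimensional Location Estimation: Shift1D$(S_1,S_2,\eta,\sigma,\alpha)$}\label{alg:1d}
\textbf{Input:} Samples $S_1,S_2$ of $m$ real numbers each.
\begin{enumerate}
\item Let $\tau=\eta/24$, \ $R=\sigma/\tau$, \ $h=8\tau^2$ \ and \ $k=\lfloor\alpha hm/20\rfloor$.
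\item Add $R\lambda$ to each point, with a fresh standard Cauchy $\lambda$ each time.
\item Sort the new $S_1$ as $a_1\le\dots\le a_m$ and the new $S_2$ as $b_1\le\dots\le b_m$.
\item Return $\hat t=\max_{1\le i\le m-2k}\,(a_i-b_{i+2k})$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[One-dimensional Location Estimation]\label{lem:1d}
In the setting of Theorem~\ref{thm:loc} with $d=1$, let $S_1$ and $S_2$ consist of $m$ samples of $\xi+z+t$ and of $\xi+z'$, where $m\ge800\ln(4/\delta)/(\alpha h)^2=\Theta(\alpha^{-2}\eta^{-4}\ln(4/\delta))$. Then Algorithm~\ref{alg:1d} satisfies $|\hat t-t|\le\eta\sigma$ with probability at least $1-\delta$.
\end{lemma}

The following claim is the only place where the mean and variance of the noise are used.

\begin{claim}[Cauchy Smoothing]\label{claim:cauchy}
Let $\xi,z,\lambda$ be independent real variables, with $\lambda$ standard Cauchy, $\E z=0$ and $\E z^2\le\tau^2$, where $0<\tau\le1/8$. Let $h=8\tau^2$. Then for all $y$,
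\[
\pr[\xi+\lambda+z\le y-h]\ \le\ \pr[\xi+\lambda\le y]\ \le\ \pr[\xi+\lambda+z\le y+h].
\]
\end{claim}

\begin{proof}
By conditioning on $\xi$ and shifting $y$, we may assume $\xi=0$. For real $r$ and $u=y+r$,
\[
\left|\frac{1+y^2}{1+u^2}-1\right|=\frac{|r^2-2ru|}{1+u^2}\le\frac{r^2}{1+u^2}+|r| .
\]
Integrate over $r$ between $0$ and $w$, using $r^2\le w^2$ and $\int_\R du/(1+u^2)=\pi$. This gives, for all real $w$,
\[
\Big|(1+y^2)\big(\arctan(y+w)-\arctan y\big)-w\Big|\le\pi w^2+\tfrac12w^2\le4w^2 .
\]
Now put $w=\pm h-z$ and take expectations. We have $\E w=\pm h$ and, as $h\le\tau$, also $4\E w^2\le4(h^2+\tau^2)\le h$. Hence
\[
\E\arctan(y-h-z)\le\arctan y\le\E\arctan(y+h-z).
\]
Dividing by $\pi$ and adding $1/2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
Rescale so that $R=1$. Then $\sigma=\tau$ and $\eta\sigma=3h$. Define
\[
G(y)=\pr[\xi+\lambda\le y],\qquad A(y)=\#\{i:a_i\le y\},\qquad B(y)=\#\{i:b_i\le y\}.
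\]
Our choice of $m$ gives $k\ge\max\{1,\alpha hm/40\}$, so $4e^{-2k^2/m}\le\delta$. Apply Fact~\ref{fact:dkw} and Claim~\ref{claim:cauchy} to each of the two samples. With probability at least $1-\delta$, for all $y$,
\begin{equation}\label{eq:band}
\begin{aligned}
A(y+t-h)-k&\le mG(y)\le A(y+t+h)+k,\\
B(y-h)-k&\le mG(y)\le B(y+h)+k.
\end{aligned}
\end{equation}
We show that \eqref{eq:band} implies $t-3h\le\hat t\le t+2h$.

\emph{No difference is too large.} Fix $i\le m-2k$ and let $b=b_{i+2k}$. By \eqref{eq:band},
\[
i+2k\le B(b)\le mG(b+h)+k\le A(b+t+2h)+2k .
\]
So $A(b+t+2h)\ge i$, which means that $a_i-b\le t+2h$.

\emph{Some difference is large enough.} The atom of $\xi$ gives $G(h)-G(0)\ge\frac\alpha\pi\arctan h\ge\alpha h/4\ge5k/m$, because $\arctan h\ge\pi h/4$ on $[0,1]$. By \eqref{eq:band},
\[
B(2h)\ge mG(h)-k\ge mG(0)+4k\ge A(t-h)+3k .
\]
Let $i=A(t-h)+1$, so that $i+2k\le B(2h)\le m$. Then $a_i>t-h$ and $b_{i+2k}\le2h$, and therefore $a_i-b_{i+2k}>t-3h$.
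\end{proof}

In higher dimensions we pad with zeros so that $d$ is a power of two. Let $H$ be the normalized Walsh--Hadamard matrix. It is orthogonal, has entries $\pm1/\sqrt d$, and can be applied to a vector in time $O(d\log(2d))$.

\begin{algorithm}[ht]
\caption{High-dimensional Location Estimation: ShiftHighD$(S_1,S_2,\eta,\sigma,\alpha,\delta)$}\label{alg:highd}
\textbf{Input:} Samples $S_1,S_2$ of $m$ points in $\R^d$ each.
\begin{enumerate}
\item Let $\Lambda=2\ln(8d^2/\delta)$ and $U=HD$, where $D$ is diagonal with independent uniform signs.
\item For each coordinate $j$, let $p_j=\text{Shift1D}\big((US_1)_j,\,(US_2)_j,\,\eta/\sqrt\Lambda,\,\sigma\sqrt{\Lambda/d},\,\alpha\big)$.
\item Return $\hat t=U^\top p$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By the spectral theorem, $\E[zz^\top]=\sum_{l=1}^dv_lv_l^\top$ with $\sum_l\norm{v_l}^2\le\sigma^2$, and likewise for $z'$. For each of these $2d$ vectors $v$ and each coordinate $j$, Fact~\ref{fact:hoeffding} gives $(Uv)_j^2\le\Lambda\norm v^2/d$ except with probability $2e^{-\Lambda/2}=\delta/(4d^2)$. So with probability at least $1-\delta/2$ over $U$, for all $j$,
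\[
\E_z\,(Uz)_j^2=\sum_l(Uv_l)_j^2\le\Lambda\sigma^2/d,
\]
and likewise for $z'$. Fix such a $U$. Since $\pr[(U\xi)_j=0]\ge\alpha$, Lemma~\ref{lem:1d} applies to every coordinate. With failure probability $\delta/(2d)$ per coordinate, it requires $m=O(\alpha^{-2}\eta^{-4}\Lambda^2\ln(8d/\delta))$ samples and gives $|p_j-(Ut)_j|\le\eta\sigma/\sqrt d$. As $U$ is orthogonal, $\norm{\hat t-t}\le\eta\sigma$. The running time is that of $2m+1$ Hadamard transforms and $2d$ sorts.
\end{proof}

\section{Algorithmic Results for Stochastic Optimization}

Both reductions now follow as in~\cite{DKPT}.

\subsection{Proof of Theorem~\ref{thm:main}: List-Decodable Stochastic Optimization $\to$ LDME}

Let $m$ be the sample size of Theorem~\ref{thm:loc} for failure probability $\delta/T_G$.

\begin{algorithm}[ht]
\caption{Optimization with Oblivious Noise}\label{alg:main}
\textbf{Input:} $\cO_{\alpha,\sigma,f}$, $\cA_{ME}$, $\cA_G$, and the parameters $\alpha,\sigma,\eta,\delta,T_G$.
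\begin{enumerate}
\item Run $\cA_{ME}$ on $m_{ME}$ oracle answers at $0$, obtaining $g_1,\dots,g_s$.
\item For each $i\le s$, run $\cA_G$ for at most $T_G$ steps. When it queries $x$, draw $m$ fresh oracle answers $S_1$ at $x$ and $m$ fresh answers $S_2$ at $0$, and reply
\[
g_i+\text{ShiftHighD}(S_1,S_2,\eta,\sigma,\alpha,\delta/T_G).
\]
\item Return the $s$ outputs, using $0$ for any run that did not finish.
\end{enumerate}
\end{algorithm}

\begin{proof}
The law of $\nabla f(\gamma,0)$ is in $\cD_\sigma$ and has mean $\nabla f(0)$. So with probability at least $1-\delta_{ME}$, some $g_i$ is within $\beta$ of $\nabla f(0)$. Fix such a list and such an $i$, and consider the $i$-th run.

Condition on everything up to a query $x$. After subtracting $\nabla f(0)$, the points of $S_1$ and $S_2$ are samples of $\xi+z+t$ and $\xi+z'$, where
\[
t=\nabla f(x)-\nabla f(0),\qquad z=\nabla f(\gamma,x)-\nabla f(x),\qquad z'=\nabla f(\gamma,0)-\nabla f(0).
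\]
Subtracting a common vector from both samples does not change the output of ShiftHighD, which depends only on differences of order statistics. By Theorem~\ref{thm:loc}, the reply is therefore within $\beta+\eta\sigma$ of $\nabla f(0)+t=\nabla f(x)$, except with probability $\delta/T_G$. The run makes at most $T_G$ queries, so with probability at least $1-\delta$ all its replies are this accurate, and $\cA_G$ outputs the required point. There are at most $sT_G$ calls to ShiftHighD in total, which gives the query and time bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}: LDME $\to$ List-Decodable Stochastic Optimization}

\begin{proof}
Answer each query $x$ by adding $x$ to a fresh sample of $z+\xi$. This is the oracle for $f(\gamma,x)=\frac12\norm{x+\gamma}^2$ with $\gamma=z$, for which $\nabla f(x)=x+\E z$. If $\norm{\nabla f(x)}\le\eps$, then $-x$ is within $\eps$ of $\E z$. Return the negated list.
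\end{proof}

\section{Conclusion}

After Cauchy smoothing, centered noise of bounded variance changes every quantile only to second order. This turns noisy location estimation into a classical two-sample problem and gives a short proof of the reduction of~\cite{DKPT}. The only exponential dependence on $1/\eta$ that the reduction passes on is that of the mean estimator and its list size. We do not know whether the logarithmic dependence on $d$ in Theorem~\ref{thm:loc} can be removed at the same rate in $\alpha$ and $\eta$.

\appendix
\section*{Supplementary Material}

\section{The Query Bound Must Depend on the List Size}\label{app:s}

Nothing above depends on this appendix. Its purpose is to show that displaying $s$ in Theorem~\ref{thm:main} loses nothing that could have been proved. For the parameters below, the bound $m_{ME}+\tilde O(T_G\,\eta^{-5}(O(1)/\alpha)^{2/\eta})$, read as a total over all candidates, would be $2^{O(1/\eta)}$. The noise distribution is the one used for the list-size lower bound in~\cite[Appendix~D]{DKPT}.

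\begin{proposition}
Fix $C\ge1$ and $\alpha=1/4$. For arbitrarily small $\eta$ there are an $(\alpha,\eta\sigma,s)$-LDME algorithm with $\delta_{ME}\le0.1$, a learner, and a family of oracles that satisfy the hypotheses of Theorem~\ref{thm:main} with $d,m_{ME},T_G=O(\eta^{-2})$ and have the following property. Any algorithm that, with probability at least $1/2$, outputs $s$ points including one of gradient norm at most $C\eta\sigma$ needs $2^{\Omega(\eta^{-2})}$ queries. The implied constants depend only on $C$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Choose an absolute constant $\rho\in(0,1/4]$ so that, for unit $u$, the gradient and Hessian of $\phi_u(y)=\rho\langle u,y\rangle\chi(\norm y)$ have norm at most $1/8$. For a large integer $n$, set
\[
\sigma=\sqrt n,\qquad \eta=\rho/(4C\sigma),\qquad M=\lceil200/\eta^2\rceil,\qquad d=8M .
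\]

\emph{The mean estimator.} Draw $M$ samples and list the averages of all nonempty subsets, so that $s<2^M$. Except with probability $e^{-M/32}$, at least $M/8$ samples have $\xi=0$, by Hoeffding's inequality for Bernoulli variables~\cite{Hoeffding}. By Chebyshev's inequality, their average is then within $\eta\sigma$ of the mean, except with probability $8/200$.

\emph{The oracles.} Draw $\mu$ uniformly from $\{\pm n^{-1/2}\}^n\times\{0\}^{d-n}$ and, independently, $u$ uniformly from $\{\pm d^{-1/2}\}^d$. Let $\gamma$ have independent coordinates, with $\gamma_i=n\mu_i$ with probability $1/n$ and $\gamma_i=0$ otherwise. Let $\xi$ be an independent copy of $-\gamma$. Then $\E\gamma=\mu$, $\E\norm{\gamma-\mu}^2\le n$, and $\pr[\xi=0]=(1-1/n)^n\ge1/4$. Put
\[
f(\gamma,x)=\tfrac12\norm{x+\gamma}^2+\phi_u(x+\mu).
\]
The Hessian of $f$ has eigenvalues in $[7/8,9/8]$, and $\norm{\nabla f(0)}=1$. Since $\eta\sigma$ is a constant, inexact gradient descent from $0$ reaches gradient norm $O(\eta\sigma)$ in $O(1)$ iterations. Thus $T_G=O(d)$.

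\emph{The lower bound.} An open ball of radius $1/2$ contains at most an $e^{-\ell/8}$ fraction of the cube $\{\pm\ell^{-1/2}\}^\ell$. Indeed, two cube points in the ball differ in fewer than $\ell/4$ coordinates, and Fact~\ref{fact:hoeffding} applies.

If $\norm{x+\mu}\ge1/2$, the oracle answers $x+\gamma+\xi$. The coordinates of $\gamma+\xi$ are independent and symmetric, so its law does not depend on $(\mu,u)$. Consider a reference run in which every query $x$ is answered by $x$ plus a draw from this law. It is independent of $(\mu,u)$, and can be coupled to agree with the true run until some query has $\norm{x+\mu}<1/2$. With $q$ queries, this happens with probability at most $qe^{-n/8}$.

If $\norm{\nabla f(x)}\le C\eta\sigma=\rho/4$, then $y=x+\mu$ has $\norm y\le1/8+\rho/4<1/4$. Hence $\nabla f(x)=y+\rho u$, and $\norm{u+y/\rho}\le1/4$. Each output of the reference run satisfies this with probability at most $e^{-d/8}$ over $u$. The success probability is therefore at most $qe^{-n/8}+2^Me^{-M}$, which forces $q=2^{\Omega(n)}=2^{\Omega(\eta^{-2})}$.
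\end{proof}

\end{document}
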